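\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\str}{str}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Grassmann and noncommutative Yang-Baxter maps\\[2mm] for finite reduction groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

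\begin{abstract}
\noindent
Grahovski, Konstantinou-Rizos and Mikhailov found Grassmann extensions of the Yang-Baxter maps whose reduction group is trivial or $\mathbb{Z}_2$, and left the dihedral case open. We construct such extensions for every finite group of M\"obius transformations, every irreducible projective representation of it and every orbit of poles. The maps are birational and reversible, and their Lax matrices are Darboux matrices. Their variables may belong to any finite-dimensional associative algebra or to a division algebra. In the dihedral case we obtain a fully noncommutative map in closed form, as well as vector maps with even and odd components. We express the iterates of all the transfer maps through one linear system and deduce that their degrees grow at most quadratically.
\end{abstract}

\section{Introduction}
Set-theoretical solutions of the Yang-Baxter (YB) equation \cite{Drinfeld}, or YB maps \cite{Veselov}, are a basic source of discrete integrable systems. Many of them come from refactorising a product of two Lax matrices \cite{SV,KP}, and Darboux matrices of integrable PDEs are natural candidates for the factors. The Lax operators of such PDEs can be organised by their reduction groups \cite{Mikhailov}, which leads to automorphic Lie algebras \cite{LM,LS,BM,KLS}. The finite groups acting on the spectral parameter are the cyclic, dihedral, tetrahedral, octahedral and icosahedral groups.

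For $2\times2$ matrices with commuting entries, Konstantinou-Rizos and Mikhailov \cite{KRM} derived YB maps for the trivial group, $\mathbb{Z}_2$ and $\mathbb{D}_2$. These correspond to the nonlinear Schr\"odinger (NLS) equation, the derivative NLS (DNLS) equation and a deformation of the latter. In the $\mathbb{D}_2$ case their four-dimensional map is given implicitly, through roots of quadratic equations. Grahovski, Konstantinou-Rizos and Mikhailov \cite{GKM} extended the first two cases to Grassmann algebras. They posed the $\mathbb{D}_2$ case as an open problem, along with the study of entwining maps and of transfer dynamics.

Since then, Grassmann extensions of the Adler map \cite{KRM2,AKP} and of entwining NLS maps \cite{AP} have been found, and the NLS and DNLS maps have been extended to division rings \cite{KN}. For $\mathbb{D}_2$, a noncommutative Darboux transformation and an associated lattice system were recently obtained in \cite{KR}. Commutative Darboux transformations are also known for certain operators with larger dihedral \cite{MPW} and tetrahedral \cite{BMX} symmetry. We know of no Grassmann or noncommutative YB map with a noncyclic reduction group.

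In this paper we treat all the finite groups at once. Our main result, Theorem~\ref{main}, gives a birational YB map for every irreducible projective representation, every orbit of poles and every finite-dimensional algebra of coefficients. For cyclic groups the representation may be arbitrary. No commutation relations are imposed on the variables. The DNLS maps of \cite{GKM} are the case $\mathbb{Z}_2$, the NLS Lax matrices are a limit of that case, and the case $\mathbb{D}_2$ answers the question raised there.

Several ingredients are classical. Dressing matrices built from kernel data and group averages go back to \cite{ZS,Mikhailov}, and the description of a loop by the module it generates is standard \cite{PS}. The use of kernels for refactorisation appears in \cite{GV}, and the deduction of the YB equation from unique factorisation in \cite{Veselov,KP}. The new steps are to show, for all the groups and over noncommutative algebras, that the Darboux matrices exist and are rationally parametrised, that their gauge can be fixed multiplicatively, and that factors with a common pole can be recovered from their product.

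Section 2 fixes the notation. Section 3 constructs the Darboux matrices. Section 4 contains the main theorem, its entwining version and the explicit maps. Section 5 deals with transfer dynamics, and Section 6 lists the problems that remain.

\section{Preliminaries}
We work over $\C$, and \emph{generic} means belonging to a nonempty Zariski open set. A \emph{parametric YB map} is a family of rational maps $Y_{a,b}:(\bx,\by)\mapsto(\bu,\bv)$ with
\begin{equation}\label{YB}
Y^{12}_{a,b}\circ Y^{13}_{a,c}\circ Y^{23}_{b,c}=Y^{23}_{b,c}\circ Y^{13}_{a,c}\circ Y^{12}_{a,b},
\end{equation}
where the superscripts show on which members of a triple the map acts. It is \emph{reversible} if $Y_{b,a}(\bv,\bu)=(\by,\bx)$. A matrix $M_a(\bx)$, depending on a spectral parameter $\lambda$, is a \emph{strong Lax matrix} if, for generic $(\bx,\by)$, the only solution of
\begin{equation}\label{Lax}
M_a(\bu)M_b(\bv)=M_b(\by)M_a(\bx)
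\end{equation}
is $(\bu,\bv)=Y_{a,b}(\bx,\by)$.

\subsection{Algebras of coefficients}
Let $R$ be a finite-dimensional associative algebra with unit. Its group of units $R^\times$ is open in $R$, hence irreducible. We write $\Det r$ for the determinant of left multiplication by $r$ on $R$. This function is multiplicative, is invariant under automorphisms, and is nonzero exactly on $R^\times$. By Cramer's rule, $\Adj r=(\Det r)r^{-1}$ is polynomial in $r$.

Let $\Gamma=\Gamma_0\oplus\Gamma_1$ be a Grassmann algebra with finitely many generators. The main example of $R$ is the algebra $\Mat(r|s)$ of supermatrices whose diagonal blocks, of sizes $r$ and $s$, have entries in $\Gamma_0$, and whose other blocks have entries in $\Gamma_1$. Setting all odd variables to zero gives the \emph{bosonic limit}.

\subsection{Reduction groups}
Let $G$ be a finite group of M\"obius transformations of $\lambda$ which also acts on $R$ by algebra automorphisms, with fixed subalgebra $R^G$. A rational $R$-valued function is \emph{automorphic} if $F(g\lambda)=g(F(\lambda))$ for all $g\in G$.

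Choose any orbit of $G$, degenerate or not, to carry the poles. After a M\"obius change of $\lambda$, this orbit is $G\infty$ and the stabiliser of $\infty$ is generated by $\sigma:\lambda\mapsto\zeta\lambda$, where $\zeta$ is a primitive $m$-th root of unity, $m\geq1$.

Let $\cO$ be the algebra of holomorphic germs at $\infty$ with $F(\zeta\lambda)=\sigma(F(\lambda))$. Let $\cO_a$ be the algebra of all holomorphic $R$-valued germs at $a\in\C$. A germ is a unit exactly when its value is. For $r\in R$ put
\[
\hat r=\sum_{j=0}^{m-1}r_j\lambda^{-j},\qquad\text{where}\quad r=\sum_{j=0}^{m-1}r_j,\quad \sigma(r_j)=\zeta^{-j}r_j .
\]
Then $\cO=\hat R\oplus\lambda^{-m}\cO$. If $F\in\lambda^{ml}\cO$ and $F_+$ is the sum of its terms of positive degree, the average
\[
[F](\lambda)=\frac1m\sum_{g\in G}g^{-1}\bigl(F_+(g\lambda)\bigr)
\]
is automorphic, has poles only on $G\infty$, and satisfies $[F]-F\in\cO$.

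Finally, fix an idempotent $e\in R$ with $\sigma(e)=e$. It specifies the rank of the Darboux transformations. Put
\[
e'=1-e,\qquad \Lambda=\lambda^me+e',\qquad \Lambda_a=(\lambda-a)e+e',\qquad d=\dim eR .
\]
Block triangularity will refer to $1=e+e'$. We assume that one of the following holds.
\begin{itemize}
\item[(A)] $G$ is cyclic or trivial. The algebra $R$, the action and $e$ are arbitrary.
\item[(B)] $G$ is not cyclic and $R=\End(V)\otimes A$. Here $V$ is an irreducible projective representation of $G$, and $A$ is any finite-dimensional algebra with trivial action. If $\dim V=6$, we also require $e\in\End(V)\otimes1$.
\end{itemize}
The character tables of the binary polyhedral groups show that $\dim V\leq6$ in (B), with equality only for the icosahedral group.

\section{Automorphic Darboux transformations}
Let $a\notin G\infty$ have trivial stabiliser. We call an automorphic function $M$ a \emph{Darboux matrix with parameter $a$} if it is holomorphic and invertible outside $G\infty\cup Ga$ and
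\begin{equation}\label{def}
M\in\cO^\times\Lambda\,\cO^\times\ \text{ at }\infty,\qquad M\in\cO_a^\times\Lambda_a\cO_a^\times\ \text{ at }a .
\end{equation}
Proposition~\ref{darboux} below justifies the name.

\subsection{Parametrisation}
We call the left modules $\cO M$ and $\cO_aM$ the \emph{data} of $M$. If $M'$ has the same data, then $M'M^{-1}$ is automorphic, holomorphic and invertible on the whole sphere. Thus \emph{the data determine $M$ up to a constant left factor in $(R^G)^\times$}.

The modules $\cO\Lambda T$, $T\in\cO^\times$, lie in $\lambda^m\cO$ and contain $\cO$ with codimension $\dim Re$. They form an orbit $\mathcal P$ of the group $(\cO/\lambda^{-m}\cO)^\times$ in a Grassmannian. Similarly, the modules
\[
\cO_a\Lambda_aT=\{F\in\cO_a:\ F(a)T(a)^{-1}e=0\},\qquad T\in\cO_a^\times,
\]
form an orbit $\mathcal K$ of $R^\times$. Both orbits are irreducible varieties.

To obtain coordinates, take $\rho\in e\cO$ and $K\in Re$ such that $\rho e$ and $eK$ are invertible in $e\cO e$ and $eRe$. Define $\mathsf p(\rho)\in eRe'$ and $\mathsf k(K)\in e'Re$ by
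\[
\widehat{\mathsf p(\rho)}\equiv(\rho e)^{-1}\rho e'\pmod{\lambda^{-m}\cO},\qquad \mathsf k(K)=e'K(eK)^{-1}.
\]
Whenever $p=\mathsf p(eT)$, respectively $k=\mathsf k(T(a)^{-1}e)$, is defined, we have
\begin{equation}\label{chart}
\cO\Lambda T=\cO\Lambda(1+\hat p),\qquad \cO_a\Lambda_aT=\cO_a\Lambda_a(1-k).
\end{equation}
The second equality is immediate. For the first, the unit $L=T(1-\hat p)$ has $eLe'\in\lambda^{-m}\cO$. Hence $\Lambda L\Lambda^{-1}$ lies in $\cO$, and its value at $\infty$ is block triangular with invertible diagonal blocks.

Different values of $k$ give different modules. So do different values of $p$, because $\Lambda(1+\hat p)\Lambda^{-1}=1+\lambda^m\hat p$ lies in $\cO$ only for $p=0$. Therefore $\bx=(p,k)\in eRe'\times e'Re$ is a system of coordinates on a dense open subset of $\mathcal P\times\mathcal K$.

\begin{proposition}\label{exist}
For all but finitely many $a$, and for generic $(p,k)$, the linear equation
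\begin{equation}\label{linear}
M(a)(e+k)=0,\qquad\text{where}\quad M=1+\bigl[\lambda^m\hat X(e+\hat p)\bigr],
\end{equation}
has a unique solution $X\in Re$. The resulting $M$ is a Darboux matrix with data $(p,k)$.
\end{proposition}

\begin{proof}
Since $\lambda^m\hat X(e+\hat p)=\hat X\Lambda(1+\hat p)$, we have $M=S\Lambda(1+\hat p)$ with $S\in\cO$. Equation \eqref{linear} is a square linear system on $Re$. We first show that, generically, it is nondegenerate and $S(\infty)$ is invertible. These are open conditions on $(a,p,k)$, so it suffices to check them for $p=k=0$ and large $a$.

Write $[\lambda^m\hat X]=\lambda^m\hat X+J(\lambda)X$, where the linear map $J(\lambda):Re\to R$ is holomorphic at $\infty$. Take $Z=\sum_ja^{m-j}X_j$ as the unknown, so that $\|X\|=O(\|Z\|/|a|)$. The system becomes
\[
Z+(J(a)X)e=-e .
\]
Its matrix is the identity up to $O(1/a)$. It is therefore nondegenerate, with $Z=-e+O(1/a)$ and $X=O(1/a)$. Taking the $\sigma$-invariant component gives $a^mX_0=-e+O(1/a)$. Now $S(\infty)=X_0+e'+(J(\infty)X)e'$, whence
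\[
S(\infty)(e'-a^me)=1+O(1/a).
\]
Thus $S(\infty)$ is invertible.

Suppose that both conditions hold. Then $\Det M$ is a $G$-invariant rational function with a pole of order $md$ at each of the $|G|/m$ points of $G\infty$, and with no other poles. By \eqref{linear}, $M=S_a\Lambda_a(1-k)$ with $S_a\in\cO_a$. Hence $\Det M$ vanishes to order at least $d$ at each of the $|G|$ points of $Ga$. This accounts for all its zeros. It follows that $S_a$ is a unit and that $M$ is invertible outside the two orbits.
\end{proof}

\subsection{Lax operators}
Consider the automorphic Lax operators
\begin{equation}\label{operator}
\mathcal L=\partial_x+U,\qquad U=w+[\lambda^mT^{-1}eT],\qquad w(x)\in R^G,\quad T(x)\in\cO^\times .
\end{equation}
Only the class of $T$ modulo $\lambda^{-m}$ and modulo block diagonal left factors matters. By Gauss decomposition, a generic operator has $T=(1-\hat q)(1+\hat p)$, with potentials $p(x)\in eRe'$ and $q(x)\in e'Re$.

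\begin{proposition}\label{darboux}
Let $\mathcal L$ have potentials $p,q$, and let $k(x)$ solve the Riccati equation
\begin{equation}\label{riccati}
k_x+(e'-k)\,U|_{\lambda=a}\,(e+k)=0 .
\end{equation}
If $M(x)$ is a smooth family of Darboux matrices with parameter $a$ and data $(p,k)$, then $M\mathcal LM^{-1}$ is again of the form \eqref{operator}.
\end{proposition}

\begin{proof}
Write $M\mathcal LM^{-1}=\partial_x+\tilde U$. The function $\tilde U$ is automorphic and holomorphic outside $G\infty\cup Ga$.

At $a$ we have $(1-k)\mathcal L(1+k)=\partial_x+W_a$ with $W_a\in\cO_a$, and \eqref{riccati} says that $e'W_a(a)e=0$. So $\Lambda_aW_a\Lambda_a^{-1}$ is holomorphic at $a$, and so is $\tilde U$.

At $\infty$ we have $M=S\Lambda(1+\hat q)T=S'\Lambda T$, where $S'=S(1+\lambda^{-m}\hat q)\in\cO^\times$. Also $T\mathcal LT^{-1}=\partial_x+\lambda^me+W$ with $W\in\cO$. Putting $P=eWe'$, we find
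\[
\Lambda(\lambda^me+W)\Lambda^{-1}\equiv\lambda^m(e+P)=\lambda^m(1+P)^{-1}e(1+P)\pmod{\cO}.
\]
With $\tilde T=(1+P)S'^{-1}$, the function $\tilde U-[\lambda^m\tilde T^{-1}e\tilde T]$ has no poles. It is therefore an element of $R^G$.
\end{proof}

\subsection{Fixing the gauge}
The free left factor in $M$ need not commute with anything, so it has to be fixed in a way that respects products. Let $R^{G_\mu}$ denote the fixed algebra of the stabiliser of a point $\mu$.

\begin{proposition}\label{gauge}
There exist a point $\mu$ and an algebra homomorphism $\varphi:R^{G_\mu}\to R^G$, equal to the identity on $R^G$, such that either $\mu\notin G\infty$, or $\mu=\infty$ and $\varphi(e)\in\{0,1\}$.
\end{proposition}

\begin{proof}
In case (A), take a fixed point $\mu\neq\infty$ of $G$ and $\varphi=\mathrm{id}$.

In case (B), $R^G=A$ by Schur's lemma. There are three degenerate orbits. Their stabilisers have generators $s_i$ of orders $m_i$, with $m_1=2$ and $\sum1/m_i=1+2/|G|$. If a matrix representing $s_i$ on $V$ has a simple eigenvalue, then restriction to the eigenline is a homomorphism $\varphi$ of the required kind at the corresponding point.

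Let $n=\dim V$, and let $d_i$ be the sum of the squares of the eigenvalue multiplicities of $s_i$. This is the dimension of the fixed space of $s_i$ in $\End V$. Every $g\neq1$ fixes exactly two points of the sphere. Summing the character of $\End V$ over all pairs consisting of such a $g$ and one of its fixed points, we get
\[
\sum_{i=1}^3\frac{|G|}{m_i}(m_id_i-n^2)=2(|G|-n^2),\qquad\text{that is,}\qquad d_1+d_2+d_3=n^2+2 .
\]
Always $d_i\geq n$. If $s_i$ has no simple eigenvalue, then $d_i\geq2n$, and $d_i\geq13$ when $n=5$.

The case $n=1$ is trivial. Suppose two of the $s_i$ have no simple eigenvalue. For $2\leq n\leq4$ this gives $5n\leq n^2+2$, and for $n=5$ it gives $31\leq27$. Both are false. So for $n\leq5$ two orbits are suitable, and one of them differs from $G\infty$.

For $n=6$ we have $d_1\geq18$, and the absence of any simple eigenvalue would give $42\leq38$. So one orbit is suitable. If it is $G\infty$, then $\varphi(e)$ is a scalar idempotent, since $e\in\End(V)\otimes1$.
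\end{proof}

Fix such a pair $(\mu,\varphi)$. We call $a$ \emph{admissible} if $a\notin G\mu$ and Proposition~\ref{exist} holds for $a$. Only finitely many values are excluded. For a product $F$ of $l$ Darboux matrices with admissible parameters, define
\begin{equation}\label{nu}
\nu(F)=\begin{cases}
\varphi(F(\mu)),&\mu\notin G\infty,\\
\varphi\bigl((\lambda^{-ml}F)(\infty)\bigr),&\mu=\infty,\ \varphi(e)=1,\\
\varphi\bigl(F^{-1}(\infty)\bigr)^{-1},&\mu=\infty,\ \varphi(e)=0.
\end{cases}
\end{equation}
For $M=S\Lambda T$, both $\lambda^{-m}M$ and $M^{-1}$ lie in $\cO$, and the last two formulas give $\varphi(S(\infty))\varphi(T(\infty))$. In every case, therefore, $\nu$ takes values in $(R^G)^\times$, is multiplicative, and satisfies $\nu(cF)=c\,\nu(F)$ for $c\in(R^G)^\times$.

We say that $M$ is \emph{normalised} if $\nu(M)=1$. A normalised Darboux matrix is determined by its data. For generic $\bx=(p,k)$ it is
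\begin{equation}\label{Ma}
M_a(\bx)=\nu(M)^{-1}M,\qquad\text{with $M$ given by \eqref{linear}},
\end{equation}
and it depends rationally on $\bx$ and $a$.

\section{Derivation of the Yang-Baxter maps}
We first show that the factors of a product can be recovered, although they all have the same poles.

\begin{proposition}\label{unique}
Let $a_1,\dots,a_N$ be admissible and lie in distinct orbits. For generic $\bx^1,\dots,\bx^N$ put $M_i=M_{a_i}(\bx^i)$, $F=M_N\cdots M_1$ and $\Phi=\lambda^{-m(N-1)}F$. Then
\begin{equation}\label{recover}
\cO M_1=\cO+\cO\Phi,\qquad \cO_{a_1}M_1=\cO_{a_1}F .
\end{equation}
Moreover, $F$ has no other factorisation into normalised Darboux matrices with the same parameters in the same order.
\end{proposition}

\begin{proof}
The second equality holds for every such factorisation, because the other factors are invertible at $a_1$.

At $\infty$ write $M_i=S_i\Lambda T_i$, $C_i=T_{i+1}S_i$ and $E=\lambda^{-m}\Lambda\in\cO$. Then
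\[
(\cO+\cO\Phi)\,T_1^{-1}\Lambda^{-1}=\cO\Lambda^{-1}+\cO\,EC_{N-1}\cdots EC_1 .
\]
The right-hand side is a left ideal of $\cO$. Thus $\cO+\cO\Phi\subset\cO M_1$, again for every factorisation. The ideal contains $e'+eEC_{N-1}\cdots EC_1$. The value of this element at $\infty$ is block triangular, with diagonal blocks $(eC_{N-1}e)\cdots(eC_1e)|_\infty$ and $e'$. So equality holds if all the $eC_ie$ are invertible in $e\cO e$.

With $T_i=1+\hat p_i$, each of these conditions is open. It is also nonempty. Indeed, given $S_i$, a generic unit $T$ has both $eTe$ and $eTS_ie$ invertible, and we may take $p_{i+1}=\mathsf p(eT)$. This proves \eqref{recover}.

Let $F=M_N'\cdots M_1'$ be another factorisation. Then $\cO M_1=\cO+\cO\Phi\subset\cO M_1'$. Both modules contain $\cO$ with the same codimension, so they are equal. Hence $M_1'$ and $M_1$ have the same data and coincide. Cancelling this factor, we conclude by induction on $N$.
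\end{proof}

We now write $\bx=(x_1,x_2)$ for $(p,k)$, and similarly for $\by,\bu,\bv$.

\begin{theorem}\label{main}
Assume {\rm(A)} or {\rm(B)}. For admissible parameters in distinct orbits, the formulas
\begin{subequations}\label{map}
\begin{align}
v_1&=x_1,& v_2&=\mathsf k\bigl(M_a(\bx)^{-1}\big|_{\lambda=b}\,(e+y_2)\bigr),\label{mapv}\\
u_1&=\mathsf p\bigl((e+\hat y_1)M_a(\bx)M_b(\bv)^{-1}\bigr),& u_2&=\mathsf k\bigl(M_b(\bv)\big|_{\lambda=a}\,(e+x_2)\bigr)\label{mapu}
\end{align}
\end{subequations}
define a birational, reversible, parametric YB map $Y_{a,b}$ on $(eRe'\times e'Re)^2$. The Darboux matrix \eqref{Ma} is a strong Lax matrix for it.
\end{theorem}

\begin{proof}
Put $M_x=M_a(\bx)$, $M_y=M_b(\by)$ and $F=M_yM_x$.

\emph{The right factor.} The germ of $M_x$ at $b$ is a unit, so it acts on $\mathcal K$ as an automorphism. In coordinates this is the birational map $y_2\mapsto v_2$ of \eqref{mapv}. Hence $(\bx,\by)\mapsto\bv$ is dominant, and $M_v=M_b(\bv)$ exists for generic $(\bx,\by)$. By construction,
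\[
\cO M_v=\cO M_x,\qquad \cO_bM_v=\cO_bF .
\]

\emph{The left factor.} Let $M'=FM_v^{-1}$. By the second equality, $M'$ is a unit at $b$. By the first, $M_xM_v^{-1}\in\cO^\times$, so $M'=M_y(M_xM_v^{-1})$ satisfies \eqref{def} at $\infty$. It satisfies \eqref{def} at $a$, where $M_y$ and $M_v$ are units. Thus $M'$ is a Darboux matrix with parameter $a$. It is normalised because $\nu$ is multiplicative.

\emph{Birationality.} Sending $(\bx,\by)$ to the data of $M'$ and $M_v$ defines a rational self-map of the irreducible variety $(\mathcal P\times\mathcal K)^2$. These data determine $F$, and $F$ determines a generic pair $(\bx,\by)$ by Proposition~\ref{unique}. The map is generically injective, hence dominant and birational. In particular, the data of $M'$ are generic, so $M'=M_a(\bu)$ for some $\bu$. By \eqref{chart}, $\bu$ is given by \eqref{mapu}. This proves \eqref{Lax}.

\emph{The identities.} Since $(\bu,\bv)$ is generic, Proposition~\ref{unique} shows that it is the only solution of \eqref{Lax}. Reading \eqref{Lax} from right to left gives reversibility. Finally, by \eqref{Lax}, each side of \eqref{YB} sends a generic triple $(\bx,\by,\bz)$ to a generic triple $(\bx',\by',\bz')$ with
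\[
M_a(\bx')M_b(\by')M_c(\bz')=M_c(\bz)M_b(\by)M_a(\bx).
\]
The two images agree by Proposition~\ref{unique} with $N=3$.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $R$ be an algebra of supermatrices on which $G$ acts by conjugation with constant even matrices, and let $e$ and $\varphi$ have complex coefficients. Then \eqref{map} is a birational YB map in even and odd variables, given by formulas independent of $\Gamma$. Its bosonic limit is the map for $\Gamma=\C$.
\item In case {\rm(B)} with $e\in\End(V)\otimes1$, formulas \eqref{map} satisfy \eqref{YB}, \eqref{Lax} and reversibility over every division algebra $A$ over $\C$, wherever the expressions involved are defined.
\end{enumerate}
\end{corollary}

\begin{proof}
In \eqref{linear} the entries of $X$ are multiplied on the right by polynomials in the entries of $p$ and $k$. So the whole construction consists of additions, multiplications and inversions of square matrices.

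In the first case these are supermatrices, which are invertible exactly when their reductions modulo nilpotents are. The entries of the inverses are rational, with even non-nilpotent denominators, and every operation commutes with setting the odd variables to zero.

In the second case the formulas are noncommutative rational expressions, defined at generic scalar points. By Theorem~\ref{main} the identities hold generically for $A=\Mat_l(\C)$, for every $l$. A rational identity valid for generic complex matrices of every size holds in the free skew field, and hence in every division algebra over $\C$ wherever it is defined \cite{Amitsur,Cohn}.
\end{proof}

\subsection{Entwining maps}
Equation \eqref{YB} for three different maps is called the \emph{entwining} YB equation \cite{KP2}. To obtain solutions, let each of three families of Darboux matrices have its own pole $\mu_i$ and its own idempotent $e_i$. The definitions are transported by a M\"obius map taking $\mu_i$ to $\infty$.

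\begin{proposition}
Suppose that any two of the pairs $(\mu_i,e_i)$ either coincide or have poles in different orbits. Suppose also that the normalisation point $\mu$ and the parameters avoid all the orbits $G\mu_i$. Then the three pairwise refactorisation problems define birational maps which satisfy the entwining YB equation.
\end{proposition}

\begin{proof}
Proposition~\ref{unique} extends to mixed products. At the pole of the rightmost factor, the factors with other poles are units and can be absorbed into the $S_i$. In the definition of $\Phi$, $N$ is then replaced by the number of factors with that pole.

If $M_x$ and $M_y$ have different poles, define $M_v$ by the modules which $F=M_yM_x$ generates at $b$ and at the pole of $M_y$. These data are generic, since $M_x$ is a unit at both points. Then $FM_v^{-1}$ is a unit at these points, and it differs from $M_x$ by units at $a$ and at the pole of $M_x$. The last two steps in the proof of Theorem~\ref{main} apply without change.
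\end{proof}

\subsection{The DNLS and NLS cases}
Let $G=\mathbb Z_2$ act on $R=\Mat(N+1|N)$ by conjugation with $\diag(1,-I_{2N})$. Take $m=2$, $e=\diag(1,0,\dots,0)$ and $\mu=0$. Regard $p$ as a row and $k$ as a column. Solving \eqref{linear}, we obtain
\[
M_a=\begin{pmatrix}1+\lambda^2(\xi\eta-a^{-2})&\lambda\xi\\ \lambda\eta&I_{2N}\end{pmatrix},\qquad
\xi=-\frac{p}{a(a+pk)},\quad \eta=-\frac ka .
\]
In the coordinates $(\xi,\eta)$ this is the DNLS Lax matrix of \cite{GKM}, with parameter $-a^{-2}$. Thus $N=1$ gives their eight-dimensional map, and larger $N$ its vector form.

\begin{remark}
The proof of Theorem~\ref{main} is unchanged if we normalise by $\nu(M)=c$, for a fixed $c\in(R^G)^\times$. For $c=\diag(\kappa,I_{2N})$ the Darboux matrices can be written as
\[
\begin{pmatrix}\kappa+\lambda^2\bigl(1-(\alpha+\xi\eta)/\kappa\bigr)&\lambda\xi\\ -\lambda\eta/\kappa&I_{2N}\end{pmatrix},
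\]
with a parameter $\alpha$. Conjugate by $\diag(\lambda^{-1},I_{2N})$, put $\lambda^2=z-\kappa$ and let $\kappa\to\infty$. The limit is $\left(\begin{smallmatrix}z+\alpha+\xi\eta&\xi\\ \eta&I\end{smallmatrix}\right)$, the NLS Lax matrix of \cite{GKM}.
\end{remark}

\subsection{The dihedral case}
Let $R=\Mat_2(A)$, and let $\mathbb D_2$ act through the Pauli matrices, so that automorphic functions satisfy
\[
F(-\lambda)=\sigma_3F(\lambda)\sigma_3,\qquad F(\lambda^{-1})=\sigma_1F(\lambda)\sigma_1 .
\]

\begin{remark}
This action cannot be extended by conjugations to the $3\times3$ supermatrices of \cite{GKM} without losing the odd variables. The group commutator of $\diag(\sigma_3,c_1)$ and $\diag(\sigma_1,c_2)$ fixes $\lambda$ and reverses the signs of all odd entries, so these entries must vanish.
\end{remark}

Take $m=2$ and $e=\diag(1,0)$. Then \eqref{operator} becomes
\[
\mathcal L=\partial_x+\begin{pmatrix}\lambda^2+w&\lambda p+\lambda^{-1}q\\ \lambda q+\lambda^{-1}p&\lambda^{-2}+w\end{pmatrix},\qquad p,q,w\in A .
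\]
For $A=\C$ this is the Lax operator of the deformed DNLS equation \cite{KRM,KMX}, up to a scalar term and a rescaling of $x$.

We normalise at $\mu=\infty$, with $\varphi$ the upper left entry. Put $\alpha=a^2$ and $\beta=b^2$. We rescale the second coordinate, so that the nonzero entries of $p$ and $k$ in \eqref{linear} are $x_1$ and $ax_2$. The normalised Darboux matrix has the form
\begin{equation}\label{MD2}
M_a(\bx)=\begin{pmatrix}\lambda^2+h&\lambda x_1+\lambda^{-1}q\\ \lambda q+\lambda^{-1}x_1&\lambda^{-2}+h\end{pmatrix}.
\end{equation}
Darboux matrices of this shape go back to \cite{KMX}; for the noncommutative setting see \cite{KR}. The condition that \eqref{MD2} annihilates $(1,ax_2)^T$ at $\lambda=a$ reads
\[
\alpha+h+(q+\alpha x_1)x_2=0,\qquad q+\alpha^{-1}x_1+(h+\alpha^{-1})x_2=0 .
\]
Eliminating $h$, we find that $q$ and $h$ are
\begin{equation}\label{qh}
\begin{aligned}
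q_\alpha(\bx)&=(\alpha-\alpha^{-1})(x_1+x_2)(1-x_2^2)^{-1}-\alpha x_1,\\
h_\alpha(\bx)&=-\alpha-\bigl(q_\alpha(\bx)+\alpha x_1\bigr)x_2 .
\end{aligned}
\end{equation}

\begin{proposition}\label{dihedral}
Let $A$ be a finite-dimensional algebra or a division algebra over $\C$. Let $\alpha,\beta\notin\{0,\pm1\}$ and $\beta\neq\alpha^{\pm1}$. Write $q=q_\alpha(\bx)$, $h=h_\alpha(\bx)$, $q'=q_\beta(\bv)$ and $h'=h_\beta(\bv)$. Then
\begin{subequations}\label{D2map}
\begin{align}
v_1&=x_1,\\
v_2&=\bigl(h+\beta^{-1}-y_2(q+\beta x_1)\bigr)^{-1}\bigl(y_2(h+\beta)-q-\beta^{-1}x_1\bigr),\\
u_1&=\bigl(y_1(h-qx_1)+q-q'-(h-h')x_1\bigr)\bigl(h'-q'x_1\bigr)^{-1},\\
u_2&=\bigl(q'+\alpha^{-1}x_1+(h'+\alpha^{-1})x_2\bigr)\bigl(h'+\alpha+(q'+\alpha x_1)x_2\bigr)^{-1}
\end{align}
\end{subequations}
is a reversible, non-involutive YB map with Lax matrix \eqref{MD2}--\eqref{qh}.
\end{proposition}

\begin{proof}
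At $\bx=0$, equation \eqref{linear} has the unique solution $M=1-\alpha^{-1}\diag(\lambda^2,\lambda^{-2})$, and $S(\infty)=\diag(-\alpha^{-1},1)$. So all the stated parameters are admissible.

We evaluate \eqref{map}. The coordinate $v_2$ is determined by the requirement that $M_a(\bx)|_{\lambda=b}(1,bv_2)^T$ be a right multiple of $(1,by_2)^T$. This means
\[
q+\beta^{-1}x_1+(h+\beta^{-1})v_2=y_2\bigl(h+\beta+(q+\beta x_1)v_2\bigr),
\]
which gives $v_2$. Likewise, $M_b(\bv)|_{\lambda=a}(1,ax_2)^T$ is a right multiple of $(1,au_2)^T$, which gives $u_2$. Next, $M_a(\bx)=S_x\Lambda(1+\hat p)$, where
\[
S_x\equiv\begin{pmatrix}1&\lambda^{-1}(q-hx_1)\\ \lambda^{-1}q&h-qx_1\end{pmatrix}\pmod{\lambda^{-2}\cO},
\]
and similarly for $S_v$. Since $v_1=x_1$, formula \eqref{mapu} amounts to $(1,\lambda^{-1}u_1)S_v\equiv(1,\lambda^{-1}y_1)S_x$. This gives $u_1$.

Theorem~\ref{main} and Corollary~\ref{cor} now apply. An involution with $v_1=x_1$ would have $u_1=y_1$, whereas $u_1=\alpha y_1/\beta$ when $\bx=0$ and $y_2=0$.
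\end{proof}

For $A=\C$, \eqref{D2map} is a rational four-dimensional map for the Darboux matrix used in \cite{KRM}, taken up to a scalar factor. For $A=\Gamma$, each variable is the sum $x+\chi$ of an even and an odd element, with $(x+\chi)^{-1}=x^{-1}-x^{-2}\chi$. Separating the parities gives an eight-dimensional Grassmann extension of that map. For $A=\Mat(r|s)$ we obtain its supermatrix extensions.

\subsection{Vector generalisations}
The closest analogues of the Lax matrices of \cite{GKM} have rank one. Keep $G=\mathbb D_2$, and take $A=\Mat(r|s)$ and $e=\diag(E_{11},0)$, where $E_{11}\in A$ is the first matrix unit. The nonzero row of $e+\hat p$ is $(\rho_0,\lambda^{-1}\rho_1)$, and the nonzero column of $e+k$ consists of $k_0$ followed by $ak_1$. Here $\rho_i$ and $k_i$ have $r$ even and $s$ odd components, and the first components of $\rho_0$ and $k_0$ equal $1$.

Normalise at $\mu=1$, with $\varphi$ the sum of the two blocks in the first block row. Then, for some columns $X_0$ and $X_1$,
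\begin{equation}\label{vector}
M_a=\begin{pmatrix}\lambda^2f+h&\lambda P+\lambda^{-1}Q\\ \lambda Q+\lambda^{-1}P&\lambda^{-2}f+h\end{pmatrix},\qquad
\begin{aligned}&f=X_0\rho_0,\quad P=X_0\rho_1,\\ &Q=X_1\rho_0,\quad h=1-f-P-Q.\end{aligned}
\end{equation}
Introduce the even scalars
\[
\delta=\rho_0(k_0-k_1),\qquad \Delta=\rho_0(\alpha k_0-k_1)+\rho_1(\alpha k_1-k_0).
\]
The first block of the kernel condition is $k_0+X_0\Delta-(X_0+X_1)\delta=0$. Adding the second block, divided by $a$, gives $k_0+k_1+(1-\alpha^{-1})X_0\Delta=0$. Hence
\begin{equation}\label{vectorX}
X_0=\frac{\alpha(k_0+k_1)}{(1-\alpha)\Delta},\qquad X_1=\frac{k_0+\alpha k_1}{(1-\alpha)\delta}-X_0 .
\end{equation}
By Corollary~\ref{cor}, substituting \eqref{vector}--\eqref{vectorX} into \eqref{map} gives a YB map in $8r-4$ even and $8s$ odd variables.

For $r=s=1$, put $\rho_0=(1,\chi_1)$, $\rho_1=(x_1,\chi_2)$, $k_0=(1,\chi_3)^T$ and $k_1=(x_2,\chi_4)^T$. Then
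\begin{align*}
\delta&=1-x_2+\chi_1(\chi_3-\chi_4),\\
\Delta&=\alpha-x_2+x_1(\alpha x_2-1)+\chi_1(\alpha\chi_3-\chi_4)+\chi_2(\alpha\chi_4-\chi_3).
\end{align*}
The map is twelve-dimensional and has a $4\times4$ Lax supermatrix. In the bosonic limit this supermatrix is the direct sum of $I_2$ and a scalar multiple of \eqref{MD2}, so the map reduces to \eqref{D2map} with $A=\C$.

\begin{remark}
For $\dim V=2$ and degenerate orbits, the automorphic Lie algebras of the noncyclic groups are isomorphic \cite{LS,BM}, so we do not expect further maps there. The tetrahedral, octahedral and icosahedral groups contribute the representations of dimensions $3$ to $6$.
\end{remark}

\section{Transfer dynamics}
Fix $a_1,\dots,a_N$ as in Proposition~\ref{unique}. Let $\mathcal F$ be the closure of the set of monodromy matrices $F=M_{a_N}(\bx^N)\cdots M_{a_1}(\bx^1)$ in the finite-dimensional space of automorphic functions with poles of order at most $mN$ on $G\infty$. By Proposition~\ref{unique}, the $\bx^i$ are birational coordinates on $\mathcal F$. By Theorem~\ref{main}, $\mathcal F$ does not depend on the order of the parameters.

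A generic $F\in\mathcal F$ therefore has a normalised right factor $M^{(i)}$ with parameter $a_i$. Moving it to the left defines a birational map
\[
\tau_i(F)=M^{(i)}F\,(M^{(i)})^{-1}.
\]
Up to inversion, these are the transfer maps of Veselov \cite{Veselov}, and they commute. For $N=2$ we have $\tau_2=Y_{a_1,a_2}$. For supermatrices, the coefficients of $\str F^j$ are invariants.

Moving all $N$ factors in turn restores $F$. So every element of the group generated by the $\tau_i$ has the form $\tau^{\mathbf n}=\tau_1^{n_1}\cdots\tau_N^{n_N}$ with all $n_i\geq0$. It can be computed without iteration.

\begin{theorem}\label{transfer}
Let $F\in\mathcal F$ be generic, $\Phi=\lambda^{-m(N-1)}F$ and $l=n_1+\dots+n_N$. Consider the following linear system for $c\in R^G$ and $X_1,\dots,X_l\in R$:
\begin{equation}\label{system}
B=c+\sum_{j=1}^l\bigl[\hat X_j\Phi^j\bigr],\qquad BF^{-n_i}\ \text{is holomorphic at }a_i,\quad i=1,\dots,N .
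\end{equation}
\begin{enumerate}
\item The solutions $B$ form a module $R^GB_{\mathbf n}$, where $B_{\mathbf n}$ is a product of $l$ Darboux matrices with $\nu(B_{\mathbf n})=1$, and $\tau^{\mathbf n}(F)=B_{\mathbf n}FB_{\mathbf n}^{-1}$.
\item The degree of $\tau^{\mathbf n}$ in the complex components of $\bx^1,\dots,\bx^N$ is $O(l^2)$. In particular, $Y_{a,b}$ and all its transfer maps have zero algebraic entropy.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Applying $\tau_i$ to $BFB^{-1}$ replaces $B$ by $M^{(i)}B$, where $M^{(i)}$ is the right factor of $BFB^{-1}$. By \eqref{recover},
\[
\cO M^{(i)}B=\cO B+\cO B\Phi,\qquad \cO_{a_i}M^{(i)}B=\cO_{a_i}BF,
\]
and the modules at the other $a_j$ do not change. Starting from $B=1$, we obtain a normalised product $B_{\mathbf n}$ with $\tau^{\mathbf n}(F)=B_{\mathbf n}FB_{\mathbf n}^{-1}$ and
\[
\cO B_{\mathbf n}=\cO+\cO\Phi+\dots+\cO\Phi^l,\qquad \cO_{a_i}B_{\mathbf n}=\cO_{a_i}F^{n_i}.
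\]
Since $\cO=\hat R\oplus\lambda^{-m}\cO$ and $\lambda^{-m}\Phi\in\cO$, the first module equals $\cO+\sum_j\hat R\Phi^j$. The solutions of \eqref{system} are therefore the automorphic functions, with poles only on $G\infty$, which lie in all these modules. Equivalently, $BB_{\mathbf n}^{-1}$ is automorphic without poles, that is, it belongs to $R^G$.

2. We count degrees in the linear coordinates of $F$. The function $\Det F$ has a zero of order $d$ at $a_i$. So the conditions in \eqref{system} say that $B(\Adj F)^{n_i}$ vanishes to order $dn_i$ at $a_i$. These are linear equations in $O(l)$ unknowns, and their coefficients are polynomials of degree $O(l)$. Cramer's rule over the function field of $\mathcal F$ gives a basis of polynomial solutions of degree $O(l^2)$. A generic constant combination of them gives a solution $B\in(R^G)^\times B_{\mathbf n}$ of degree $O(l^2)$.

The element $\nu(B)$ also has degree $O(l^2)$. This is clear in the first two cases of \eqref{nu}. In the third, $B^{-1}(\infty)$ is the ratio of the coefficients of $\lambda^{mdl}$ in $\Adj B$ and $\Det B$. It follows that the value of
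\[
\tau^{\mathbf n}(F)=\nu(B)^{-1}BFB^{-1}\nu(B)
\]
at any fixed generic $\lambda$ has degree $O(l^2)$. A fixed finite number of such values determine $\tau^{\mathbf n}(F)$ linearly. The passage between $F$ and the $\bx^i$ is a fixed birational map, so it changes degrees by a bounded factor.
\end{proof}

Fixing the number of generators of $\Gamma$ and expanding in a basis turns a Grassmann map into a map with commuting variables, as was done for one or two generators in \cite{AKP,AP}. For the maps constructed here, Theorem~\ref{transfer} applies with any number of generators.

\section{Conclusions}
We constructed birational YB maps with Darboux-Lax representation for all finite groups of M\"obius transformations, over Grassmann algebras, general finite-dimensional algebras and division algebras. The dihedral problem of \cite{GKM} is solved by map \eqref{D2map} and by the rank one Lax supermatrices \eqref{vector}--\eqref{vectorX}. The same construction produces entwining maps and reduces the transfer dynamics to linear algebra.

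The following questions are not settled here.
\begin{itemize}
\item[(i)] Do these maps preserve Poisson brackets for which they are Liouville integrable? We have proved only the solution formula and the degree bound of Theorem~\ref{transfer}.
\item[(ii)] Which reducible representations of noncyclic groups admit a multiplicative normalisation? Assumptions (A) and (B) enter the proofs of the two theorems only through Proposition~\ref{gauge}.
\item[(iii)] Is there a similar construction for reductions which involve transposition, such as orthosymplectic ones? These do not act by automorphisms of an associative algebra.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{AKP} {\sc Adamopoulou P, Konstantinou-Rizos S and Papamikos G} Integrable extensions of Adler's map via Grassmann algebras, arXiv:2012.15121.

\bibitem{AP} {\sc Adamopoulou P and Papamikos G} Entwining Yang-Baxter maps over Grassmann algebras, arXiv:2311.18673.

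\bibitem{Amitsur} {\sc Amitsur S} 1966 Rational identities and applications to algebra and geometry {\em J. Algebra} \textbf{3} 304--359.

\bibitem{BMX} {\sc Berkeley G, Mikhailov A and Xenitidis P} Darboux transformations with tetrahedral reduction group and related integrable systems, arXiv:1603.03289.

\bibitem{BM} {\sc Bury R and Mikhailov A} 2021 Automorphic Lie algebras and corresponding integrable systems {\em Differential Geom. Appl.} \textbf{74} 101710.

\bibitem{Cohn} {\sc Cohn P} 1995 {\em Skew Fields: Theory of General Division Rings} (Cambridge University Press).

\bibitem{Drinfeld} {\sc Drinfeld V} 1992 On some unsolved problems in quantum group theory {\em Lecture Notes in Math.} \textbf{1510} 1--8.

\bibitem{GV} {\sc Goncharenko V and Veselov A} Yang-Baxter maps and matrix solitons, arXiv:math-ph/0303032.

\bibitem{GKM} {\sc Grahovski G, Konstantinou-Rizos S and Mikhailov A} 2016 Grassmann extensions of Yang-Baxter maps {\em J. Phys. A} \textbf{49} 145202.

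\bibitem{KLS} {\sc Knibbeler V, Lombardo S and Sanders J} 2017 Higher-dimensional automorphic Lie algebras {\em Found. Comput. Math.} \textbf{17} 987--1035.

\bibitem{KR} {\sc Konstantinou-Rizos S} Noncommutative NLS systems: Darboux--B\"acklund transformations and integrable discretisations, arXiv:2606.10037.

\bibitem{KRM} {\sc Konstantinou-Rizos S and Mikhailov A} 2013 Darboux transformations, finite reduction groups and related Yang-Baxter maps {\em J. Phys. A} \textbf{46} 425201, arXiv:1205.4910.

\bibitem{KRM2} {\sc Konstantinou-Rizos S and Mikhailov A} Anticommutative extension of the Adler map, arXiv:1602.01714.

\bibitem{KMX} {\sc Konstantinou-Rizos S, Mikhailov A and Xenitidis P} 2015 Reduction groups and related integrable difference systems of nonlinear Schr\"odinger type {\em J. Math. Phys.} \textbf{56} 082701.

\bibitem{KN} {\sc Konstantinou-Rizos S and Nikitina A} Yang-Baxter maps of KdV, NLS and DNLS type on division rings, arXiv:2401.16485.

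\bibitem{KP} {\sc Kouloukas T and Papageorgiou V} 2009 Yang-Baxter maps with first-degree-polynomial $2\times2$ Lax matrices {\em J. Phys. A} \textbf{42} 404012.

\bibitem{KP2} {\sc Kouloukas T and Papageorgiou V} 2011 Entwining Yang-Baxter maps and integrable lattices {\em Banach Center Publ.} \textbf{93} 163--175.

\bibitem{LM} {\sc Lombardo S and Mikhailov A} 2005 Reduction groups and automorphic Lie algebras {\em Comm. Math. Phys.} \textbf{258} 179--202.

\bibitem{LS} {\sc Lombardo S and Sanders J} 2010 On the classification of automorphic Lie algebras {\em Comm. Math. Phys.} \textbf{299} 793--824.

\bibitem{Mikhailov} {\sc Mikhailov A} 1981 The reduction problem and the inverse scattering method {\em Physica D} \textbf{3} 73--117.

\bibitem{MPW} {\sc Mikhailov A, Papamikos G and Wang J P} Darboux transformation with dihedral reduction group, arXiv:1402.5660.

\bibitem{PS} {\sc Pressley A and Segal G} 1986 {\em Loop Groups} (Oxford University Press).

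\bibitem{SV} {\sc Suris Y and Veselov A} 2003 Lax matrices for Yang-Baxter maps {\em J. Nonlinear Math. Phys.} \textbf{10} suppl.~2, 223--230.

\bibitem{Veselov} {\sc Veselov A} 2003 Yang-Baxter maps and integrable dynamics {\em Phys. Lett. A} \textbf{314} 214--221.

\bibitem{ZS} {\sc Zakharov V and Shabat A} 1979 Integration of the nonlinear equations of mathematical physics by the method of the inverse scattering problem. II {\em Funktsional. Anal. i Prilozhen.} \textbf{13} 13--22.

\end{thebibliography}
\end{document}
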